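\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\size}{\operatorname{d}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mC}{\operatorname{mC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\TL}{\mathrm{TL}_N}
\newcommand{\Ichi}{\mathrm{I}\chi}
\newcommand{\tspt}{t_{\si,\tau}^{\pi}}
\newcommand{\Buv}{\mathbf{B}_{u,v}^{\alpha,\beta}}
\newcommand{\Yuv}{Y_{u,v}^{\alpha,\beta}}
\newcommand{\HN}{\mathcal{H}^N}
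\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ket}[1]{|#1\rangle}

\title[TFPLs and four flags]{Fully Packed Loop configurations in a Triangle and Schubert problems with four flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Nadeau proved that Fully Packed Loop configurations in a triangle whose boundary has excess zero are counted by Littlewood--Richardson coefficients. We remove the hypothesis on the excess, and also the connectivity condition in the definition of these configurations. We prescribe the link patterns of both a configuration and its complement, and give an arbitrary weight to closed paths. The resulting enumeration is a twisted Hirzebruch genus of a Schubert problem with four generic flags. Special cases give the $K$-theoretic Littlewood--Richardson coefficients, and the Euler characteristic of an intersection of four Schubert cells.
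\end{abstract}

\maketitle

\section*{Introduction}

Fully Packed Loop configurations in a Triangle (TFPLs) were introduced in~\cite{CKLN} as a tool for counting Fully Packed Loops on a square grid. The boundary of a TFPL consists of three Dyck words $\si,\tau,\pi$, with associated partitions $\lambda(\si),\lambda(\tau),\lambda(\pi)$, and its \emph{excess} is $\exc=|\lambda(\pi)|-|\lambda(\si)|-|\lambda(\tau)|$. Nadeau~\cite{Nad} proved that in excess $0$ the number $\tspt$ of TFPLs is a Littlewood--Richardson coefficient. Fischer and Nadeau~\cite{FN} found a formula in excess $1$, and Beil~\cite{Beil} reduced excess $2$ to the enumeration of so-called stable TFPLs. Zinn-Justin~\cite{ZJ} proposed a constant term expression for all the numbers $\tspt$.

A Littlewood--Richardson coefficient counts the points in a finite intersection of three Schubert varieties. In general the excess is the dimension of this intersection, and we show that TFPLs describe its geometry in every dimension. This requires a finer enumeration than $\tspt$. We color the edges of a TFPL black and the other edges white, and we no longer forbid paths that return to the side where they started. Such a \emph{bicolored} TFPL has two side words $u,v$, and a black and a white link pattern, encoded by $321$-avoiding permutations $\alpha,\beta$. These four data define a subvariety $Y=\Yuv$ of a Grassmannian, by Schubert conditions relative to four generic flags. We prove the following (Theorem~\ref{th:main}):
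\smallskip

\emph{Give the weight $q+q^{-1}$ to each closed path of either color. For all $u,v,\alpha,\beta$, the total weight of the bicolored TFPLs with this boundary is $(-q)^{-\dim Y}\Ichi_q(Y)$.}
\smallskip

Here $\Ichi_q$ is a version for intersection cohomology of Hirzebruch's $\chi_y$-genus, at $y=-q^2$, twisted by $\cO(1)$. When $Y$ is finite it is the number of points, which gives back Nadeau's theorem. When $q+q^{-1}=1$ we get $\tspt$ in every excess. The value $q=0$ shows that a TFPL has at most $\exc$ closed paths, and that those with exactly $\exc$ closed paths are counted by $K$-theoretic Littlewood--Richardson coefficients. The value $q=1$ shows that TFPLs with both colors oriented compute the Euler characteristic of an intersection of four Schubert cells. We also obtain an explicit formula for the whole enumeration (Theorem~\ref{th:explicit}).

The closest earlier result is due to Knutson and Zinn-Justin~\cite{KZJ2,KZJ3}. Their puzzles multiply motivic Segre classes and give the Euler characteristic of an intersection of \emph{three} Schubert cells, and the idea of comparing a lattice model with these classes is theirs. Gaetz and Gao~\cite{GG} treat several Grassmannian cells by means of interlacing arrays. On other domains, Cantini and Sportiello~\cite{CS} have conjectured that the enumeration of loop configurations by black and white link patterns is related to deformed Grothendieck polynomials. The $\mathfrak{sl}_4$ symmetry of the two-colored loop model, which underlies our proof, is known from~\cite{DN,JZJ}.

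Section~\ref{sec:prelim} contains the definitions, the statement of Theorem~\ref{th:main}, and the link with ordinary TFPLs. In Section~\ref{sec:ingredients} we transform the triangle into a rectangle, evaluate the resulting partition function, and compute some characteristic classes. Section~\ref{sec:proof} completes the proof and derives the consequences above.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Words and Temperley--Lieb diagrams}
\label{sub:words}
We fix $N=p+k$. The symbols $u,v,w,w'$ denote words with $p$ ones and $k$ zeros. The partition $\lambda(u)$ has one part for each zero of $u$, equal to the number of ones that precede it, and $\size(u)=|\lambda(u)|$. A bar denotes the reversal of a word or a sequence, so that $\size(\bar u)=pk-\size(u)$.

A \emph{diagram} is a noncrossing matching of $N$ top points and $N$ bottom points. Diagrams form a basis of the Temperley--Lieb algebra $\TL$ over $\mathbb{Q}(q^{1/2})$. In a product, the right factor is placed on top and each closed curve is replaced by $q+q^{-1}$. Let $e_1,\ldots,e_{N-1}$ be the usual generators. If $\alpha\in S_N$ is $321$-avoiding, with reduced word $s_{i_1}\cdots s_{i_\ell}$ of length $\ell=\ell(\alpha)$, then $e_\alpha=e_{i_1}\cdots e_{i_\ell}$ is a diagram, and each diagram arises from exactly one $\alpha$; see~\cite{FG}.

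The first $p$ top points are the \emph{left points}, and the others are the \emph{right points}. A diagram is \emph{Grassmannian} if it joins no two left points and no two right points. Its \emph{word} $w$ has $w_i=1$ exactly when the bottom point $i$ is joined to a left point or to a bottom point $j<i$. Let $\alpha_w$ be the permutation whose values are the positions of the ones of $w$ in increasing order, followed by those of the zeros in increasing order. Its length is $\size(\bar w)$.

\begin{lemma}
\label{lem:grass}
The unique Grassmannian diagram with word $w$ is $e_{\alpha_w}$.
\end{lemma}

\begin{proof}
By planarity, the bottom arcs are found by reading $0,1$ as opening and closing parentheses, and the top arcs are nested around the gap between $p$ and $p+1$. This gives uniqueness. The identity diagram has word $1^p0^k$. Suppose that the lemma holds for $w$, and that $w'$ is obtained by changing $w_iw_{i+1}=10$ into $01$. Then $e_{\alpha_{w'}}=e_ie_{\alpha_w}$. This product has the bottom arc $\{i,i+1\}$, and it joins the former partner of $i$, which lies to the left, to that of $i+1$, which lies to the right. So it is Grassmannian with word $w'$.
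\end{proof}

\subsection{Bicolored loops in a triangle}
\label{sub:tfpl}
Let $\HN$ be the subgraph of the square lattice induced by the points $(c,j)$ with $0\leq j<N$ and $j<c\leq 2N-j$, together with a vertical edge, called a \emph{leg}, below each vertex $(c,0)$. The highest vertices of the $2N$ columns are $L_i=(i,i-1)$ and $R_i=(N+i,N-i)$ for $1\leq i\leq N$. They have degree $2$, and all other vertices have degree $4$. The vertex $(c,j)$ is called even or odd according to the parity of $c+j$.

\begin{defi}[Bicolored TFPLs]
A \emph{bicolored TFPL} with sides $u,v$ is a coloring of the edges of $\HN$ in black and white such that:
\begin{enumerate}[(i)]
\item the leg below $(c,0)$ is black if and only if $c$ is even;
\item each vertex of degree $4$ has two black edges;
\item $L_i$ has $u_i$ black edges, and $R_i$ has $1+v_i$ black edges.
\end{enumerate}
\end{defi}

Counting black edges at even and at odd vertices shows that $u$ and $v$ must have the same number of ones, so our convention on words loses nothing. Let $a_1<\cdots<a_p$ be the positions of the ones of $u$, and $a_{p+1}<\cdots<a_N$ those of the zeros of $v$. Each of the vertices
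\[
L_{a_1},\ldots,L_{a_p},R_{a_{p+1}},\ldots,R_{a_N}
\]
is the end of one black path and one white path. We take them as top points. With the black legs as bottom points, the black paths form a diagram $e_\alpha$. In the same way the white paths form a diagram $e_\beta$. Let $\Buv$ be the set of bicolored TFPLs with these data, and let $\cl(f)$ be the number of closed paths of $f$, of both colors. We set
\begin{equation}
\label{eq:Z}
Z_{u,v}=\sum_{\alpha,\beta}\ \sum_{f\in\Buv}(q+q^{-1})^{\cl(f)}\,e_\alpha\otimes e_\beta\ \in\TL\otimes\TL .
\end{equation}

\subsection{Four flags}
\label{sub:flags}
Let $\Gr$ be the Grassmannian of $k$-planes in $\mathbb{C}^N$, with its Pl\"ucker line bundle $\cO(1)$. Let $\Fl$ be the variety of complete flags $G=(G^0\supset G^1\supset\cdots\supset G^N)$, indexed by codimension. We fix four \emph{generic} complete flags $A,B,C,D$, indexed by dimension. The Schubert cell
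\[
\Omega_u(A)=\{S\in\Gr:\ \dim (S\cap A_{N-i})=\#\{j>i: u_j=0\}\text{ for all }i\}
\]
has codimension $\size(u)$. For $\rho\in S_N$, the Schubert cell $O_\rho(C)\subset\Fl$ consists of the flags $G$ for which some basis $(g_i)$ satisfies $C_j=\langle g_1,\ldots,g_j\rangle$ and $G^r=\langle g_{\rho(r+1)},\ldots,g_{\rho(N)}\rangle$ for all $j,r$. It has codimension $\ell(\rho)$, and we write $X_\rho(C)$ for its closure.

Under the projection $G\mapsto G^p$, the preimage of $\Omega_{\bar w}(C)$ is the union of the cells $O_\rho(C)$ such that $\rho(1),\ldots,\rho(p)$ are the positions of the ones of $w$. The preimage of its closure is $X_{\alpha_w}(C)$.

For $S\in\Gr$, the distinct subspaces among the $S+A_j$ and the $S\cap B_j$ form a complete flag $G(S)$ with $G(S)^p=S$.

\begin{defi}
We set
\[
\Yuv=\{S\in\Omega_u(A)\cap\Omega_v(B):\ G(S)\in X_\alpha(C)\cap X_\beta(D)\},
\]
and we define $Y[\rho,\rho']$ in the same way by the condition $G(S)\in O_\rho(C)\cap O_{\rho'}(D)$.
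\end{defi}

By Kleiman's theorem~\cite{Kl}, $\Yuv$ is empty or has pure dimension
\[
\delta=\delta_0-\ell(\alpha)-\ell(\beta),\qquad\text{where }\delta_0=pk-\size(u)-\size(v).
\]

By~\cite{BSY}, there is a unique invariant $\chi_q(Y)\in\mathbb{Z}[q^2]$ of varieties $Y$ mapping to $\Gr$ which is additive over decompositions into locally closed pieces, and satisfies
\[
\chi_q(Y)=\sum_i(-q^2)^i\,\chi\big(Y,\wedge^iT^*Y\otimes\cO(1)\big)
\]
when $Y$ is smooth and projective. At $q=1$ it is the topological Euler characteristic. Let $\rho_0$ be the longest permutation and $P_{\cdot,\cdot}$ the Kazhdan--Lusztig polynomials~\cite{KL1}. We define
\[
\Ichi_q(\Yuv)=\sum_{\rho\geq\alpha,\ \rho'\geq\beta}P_{\rho_0\rho,\rho_0\alpha}(q^2)\,P_{\rho_0\rho',\rho_0\beta}(q^2)\,\chi_q\big(Y[\rho,\rho']\big).
\]
By~\cite{KL2} and transversality, each stratum is weighted here by the Poincar\'e polynomial of the local intersection cohomology of $\Yuv$. Thus $\Ichi_1$ is the Euler characteristic of intersection cohomology. Our proofs use only the displayed definition.

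\begin{thm}
\label{th:main}
For all words $u,v$ and all $321$-avoiding permutations $\alpha,\beta$,
\[
\sum_{f\in\Buv}(q+q^{-1})^{\cl(f)}=(-q)^{-\delta}\,\Ichi_q(\Yuv).
\]
\end{thm}

For example, let $u=v=01$. There are two configurations, and $Z_{u,v}=e_1\otimes1+1\otimes e_1$. The variety $\Yuv$ is a point when exactly one of $\alpha,\beta$ is $s_1$, and is empty when both are. For $\alpha=\beta=\id$ it is $\mathbb{P}^1$ minus two points, whose $\chi_q$ is $2-2=0$.

\subsection{Link between TFPLs and bicolored TFPLs}
\label{sub:link}
Let $\si=0u$, $\tau=0v$, $\pi=0w$ be Dyck words of length $2n$, and let $N=2n-1$. The triangle of~\cite{Nad} is $\HN$ together with the vertices $(i,i)$, $0\leq i\leq N$. A TFPL with boundary $\si,\tau,\pi$ is a set of edges with the following properties. Its legs are those below $(0,0),(2,0),\ldots,(2N,0)$. It contains the horizontal edges at all $R_i$, and at all $(i,i)$ with $i<N$. For $i\geq1$, it contains the edge below $(i,i)$ if and only if $u_i=0$, and the edge below $R_i$ if and only if $v_i=1$. All the other vertices have degree~$2$. Finally, (I) the legs are joined according to the link pattern $\pi$, and (II) a path with an end on the left or right side has its other end on the opposite side.

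\begin{prop}
\label{prop:link}
Coloring the edges of a TFPL black and the other edges white, and restricting to $\HN$, is a bijection from the TFPLs with boundary $\si,\tau,\pi$ onto $\bigcup_\beta\mathbf{B}_{u,v}^{\alpha_w,\beta}$. Closed paths become closed black paths.
\end{prop}

\begin{proof}
The edges outside $\HN$ are prescribed, and they leave exactly $u_i$ black edges of $\HN$ at $L_i$. They join the first left point to the leg below $(0,0)$, and the other left points to the left side. By Lemma~\ref{lem:grass}, conditions (I) and (II) therefore say that the black diagram is $e_{\alpha_w}$.

It remains to show that in any $f\in\mathbf{B}_{u,v}^{\alpha_w,\beta}$ the horizontal edge at each $R_i$ is black. Orient the black paths away from the left points, towards the right points, and from left to right when they join two legs. Orient closed paths arbitrarily. Then every $R_i$ has an incoming black edge, and we claim that it is the horizontal one. This is true for $R_N$, whose leg points downwards since $w_N=1$. If it is true for $R_{i+1}$, then the outgoing edge of the vertex below $R_i$ goes to $R_{i+1}$, so it is true for $R_i$.
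\end{proof}

For $\alpha=\alpha_w$ we have $\delta=\exc-\ell(\beta)$. Theorem~\ref{th:main} thus gives, in every excess,
\begin{equation}
\label{eq:t}
\tspt=\sum_{\beta:\ \ell(\beta)\leq\exc}(-q)^{\ell(\beta)-\exc}\,\Ichi_q\big(Y_{u,v}^{\alpha_w,\beta}\big)\qquad\text{when }q+q^{-1}=1 .
\end{equation}
If $\exc=0$, only $\beta=\id$ remains. The right side is then the number of points of $\Omega_u(A)\cap\Omega_v(B)\cap\overline{\Omega_{\bar w}(C)}$, which is the Littlewood--Richardson coefficient $c_{\lambda(\si),\lambda(\tau)}^{\lambda(\pi)}$. This is the main theorem of~\cite{Nad}, which we do not use.

\section{Ingredients of the proof}
\label{sec:ingredients}

In Section~\ref{sub:local} we write $Z_{u,v}$ as a product of local operators. In Section~\ref{sub:peel} we rearrange this product into a rectangle, which is evaluated in Section~\ref{sub:sum} as a sum over $S_N$. Section~\ref{sub:mc} provides the classes on $\Fl$ that turn this sum into a fixed point formula.

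\subsection{Local operators}
\label{sub:local}
We use two black letters $1,2$ and two white letters $3,4$. The symbols $b,b'$ stand for black letters, and $z,z'$ for white letters. Let $\Lambda^a$ be the space with basis $\ket{I}$, where $I\subseteq\{1,2,3,4\}$ and $|I|=a$. We define an associative product by
\[
\mu(\ket I\otimes\ket J)=q^{\eps(I,J)}\ket{I\cup J},\qquad \eps(I,J)=\frac12\sum_{i\in I,\,j\in J}\operatorname{sgn}(i-j),
\]
if $I\cap J=\emptyset$, and by $0$ otherwise. Let $\Delta:\Lambda^{a+a'}\to\Lambda^a\otimes\Lambda^{a'}$ be its transpose. The operator
\[
\sE=(\mu\otimes1)(1\otimes\Delta):\ \Lambda^a\otimes\Lambda^{a'}\to\Lambda^{a+1}\otimes\Lambda^{a'-1}
\]
moves one letter to the left, and its transpose $\sF$ moves one letter to the right. A subscript $c$ means that an operator acts on the factors $c$ and $c+1$.

Write $V=\Lambda^1=V_\bullet\oplus V_\circ$ according to colors, and put $\omega=\ket{12}$. The vector $\kappa=\Delta(\omega)=\sum\kappa(b,b')\,b\otimes b'$ satisfies
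\begin{equation}
\label{eq:zigzag}
\sum_{b'}\kappa(b,b')\kappa(b',b'')=\mathbf{1}_{b=b''},\qquad \sum_{b,b'}\kappa(b,b')^2=q+q^{-1}.
\end{equation}
Reading a diagram downwards, with $\kappa$ at each local maximum and its transpose at each local minimum, gives the usual faithful representation of $\TL$ on $V_\bullet^{\otimes N}$. The same holds for $V_\circ^{\otimes N}$. So we can regard $Z_{u,v}$ as an endomorphism of $W=V_\bullet^{\otimes N}\otimes V_\circ^{\otimes N}$.

Let $c_1<\cdots<c_N$ be the columns of the top points. The map $\iota:W\to(\Lambda^2)^{\otimes2N}$ sends $b_1\cdots b_N\otimes z_1\cdots z_N$ to the tensor with $\ket{b_rz_r}$ in the factor $c_r$ and $\omega$ in the other factors. The map $\Pi:(\Lambda^3\otimes V)^{\otimes N}\to W$ sends $\bigotimes_r(\ket{12z_r}\otimes b_r)$ to $b_1\cdots b_N\otimes z_1\cdots z_N$, and kills the other basis vectors. We define $\Pi'$ on $(V\otimes\Lambda^3)^{\otimes N}$ in the same way. Finally, let
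\[
\bE_r=\sE_{N-r+1}\sE_{N-r+3}\cdots\sE_{N+r-1},\qquad \bF_r=\sF_{N-r+1}\sF_{N-r+3}\cdots\sF_{N+r-1},
\]
and $\cZ_r=\bE_r(\bF_{r-1}\bE_{r-1})\cdots(\bF_1\bE_1)$, with $\bF_0=\cZ_0=1$. The operator $\cZ_r$ acts on the $2r$ middle factors only.

\begin{lemma}
\label{lem:operator}
We have $\Pi\,\cZ_N\,\iota=q^{(p-k)/2}Z_{u,v}$.
\end{lemma}

\begin{proof}
The tensor factors correspond to the columns of $\HN$, and the operators in $\bE_r\bF_{r-1}$ to the horizontal edges of the $r$th row from the top. Expand the product in the bases $\ket I$. In a nonzero term, each horizontal edge carries a letter from its even end to its odd end. The edge below an even vertex carries one letter, and the edge below an odd vertex carries three. An odd vertex of degree $4$ multiplies the letters coming from the left, from above and from the right, in this order. An even vertex of degree $4$ does the transposed operation. The vertex $L_i$ multiplies its initial pair by the letter coming from the right, and $R_i$ splits its initial pair.

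Color an edge black if it carries exactly one black letter. Otherwise it carries exactly one white letter, and we color it white. The colorings that satisfy the resulting local conditions are exactly the bicolored TFPLs with sides $u,v$.

Fix a coloring. The exponent of $q$ at a vertex is a sum over pairs of letters. Consider first the pairs of different colors. They contribute $+1$ if the vertex has a black edge on its right, and $-1$ if it has one on its left. There is an additional $-m/2$ at $L_i$ and $+m/2$ at $R_i$, where $m$ is the number of black letters in the initial pair. The contributions of the two ends of a horizontal edge cancel, so the total is $\frac12(2N-k)-\frac12(2N-p)=(p-k)/2$.

Now tilt each horizontal edge so that its letter travels downwards. The pairs of black letters give a factor $\kappa$ at each local maximum of a black path and its transpose at each local minimum, and elsewhere the letter is passed along the path. The same holds for white. By~\eqref{eq:zigzag}, the sum over all letters is $(q+q^{-1})^{\cl(f)}e_\alpha\otimes e_\beta$.
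\end{proof}

\subsection{From the triangle to a rectangle}
\label{sub:peel}
The first two relations below are ladder relations for webs~\cite{CKM}. We use the last two as an algebraic form of Wieland's gyration~\cite{Wie}, whose action on TFPLs was studied in~\cite{BFN}.

\begin{lemma}
\label{lem:relations}
\begin{enumerate}[(a)]
\item $\sE_c\sF_{c'}=\sF_{c'}\sE_c$ if $c\neq c'$.
\item $\sF\sE=\sE\sF$ on $\Lambda^2\otimes\Lambda^2$.
\item $\Pi\,\bE_N=\Pi'\,\bF_N$ on $(\Lambda^2)^{\otimes 2N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) is the associativity of $\mu$, or its transpose.

(b) Apply both sides to $\ket I\otimes\ket J$. Both exchange $i\in I\setminus J$ and $j\in J\setminus I$ with the exponent $\eps(I\setminus i,\{i,j\})+\eps(\{i,j\},J\setminus j)$. Let $H(l)=\#\{j\in J:j\leq l\}-\#\{i\in I:i\leq l\}$. The diagonal coefficient is the sum of $q^{H(l-1)+H(l)}$ over $l\in J\setminus I$ for $\sF\sE$, and over $l\in I\setminus J$ for $\sE\sF$. These are the up steps and the down steps of the closed walk $H$, so the two sums agree.

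(c) It suffices to take $N=1$. Both sides send $\ket{bz}\otimes\omega$ to $q^{1/2}\,b\otimes z$ and $\omega\otimes\ket{bz}$ to $q^{-1/2}\,b\otimes z$, and kill the other basis vectors.
\end{proof}

Put $[y]=(q^y-q^{-y})/(q-q^{-1})$, where $q^y$ may be an indeterminate, and define
\[
\sL(y)=[1-y]\,\sE+[y]\,\Delta\mu:\ V\otimes\Lambda^2\to\Lambda^2\otimes V .
\]
Consider a grid with $N$ rows, numbered from bottom to top, and $M$ columns. Fix parameters $x=(x_1,\ldots,x_N)$ and $\eta_1,\ldots,\eta_M$. At the crossing of row $i$ and column $c$ we apply $\sL(x_i+\eta_c)$. It receives a letter from the left and a pair from above, and sends a pair downwards and a letter to the right. The boundary conditions are as follows.
\begin{itemize}
\item Each column ends with $\omega$ at the bottom.
\item Row $i$ ends on the right with a white letter, which is the $i$th white output.
\item Row $i$ starts on the left with the second factor of a copy of $\kappa$, whose first factor is the $(N+1-i)$th black output.
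\end{itemize}
This defines a linear map $\Psi(x):(\Lambda^2)^{\otimes M}\to W$.

\begin{prop}
\label{prop:peel}
Let $M=2N$, with $\eta_c=0$ for $c\leq N$ and $\eta_c=1$ for $c>N$. Then $\Pi\,\cZ_N=q^N\Psi(0,\ldots,0)$.
\end{prop}

\begin{proof}
Let $\sS_1=\sF_N$ and $\sS_{r+1}=\sF_{N-r}\sF_{N+r}\sS_r$. We claim that
\[
\bF_r(\bE_{r-1}\bF_{r-1})\cdots(\bE_1\bF_1)=\cZ_{r-1}\sS_r .
\]
This is clear for $r=1$. By Lemma~\ref{lem:relations}(a), $\bF_{r+1}=\bF_{r-1}\sF_{N-r}\sF_{N+r}$ commutes with $\bE_r$. Moreover $\sF_{N\pm r}$ and $\cZ_{r-1}$ act on different factors. Hence $\bF_{r+1}\bE_r\cZ_{r-1}\sS_r=\cZ_r\sS_{r+1}$, which proves the claim. Lemma~\ref{lem:relations}(b) and (c) now give
\[
\Pi\,\cZ_N=\Pi'\,\cZ_{N-1}\,\sS_N .
\]

We identify $\sS_N$ with the top row of the grid. A factor $c$ with $1<c\leq N$ first sends a letter to the right and then receives one from the left, which is the operator $\sE=\sL(0)$. A factor $c$ with $N<c<2N$ does this in the opposite order, which is $\Delta\mu=\sL(1)$. The first factor keeps one letter, which $\Pi'$ reads as the first black output. By~\eqref{eq:zigzag}, this amounts to applying $\sL(0)$ to the second factor of $\kappa$, with outgoing pair $\omega$. The last factor becomes $\ket{12z}$, which $\Pi'$ reads as $z$, whereas the coefficient of $\omega\otimes z$ in $\Delta\ket{12z}$ is $q^{-1}$. On the middle factors, $\Pi'$ is the map $\Pi$ of size $N-1$.

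By induction on $N$, we conclude that $q^{-N}\Pi\cZ_N$ is given by the top row of the grid, with outgoing pairs $\omega$ in columns $1$ and $2N$, followed by a grid of $N-1$ rows on the other columns. A black letter crosses $\omega$ with weight $1$ in column $1$, and so does a white letter in column $2N$. It therefore suffices to show that in $\Psi(0,\ldots,0)$ these two columns carry $\omega$ everywhere below the top row.

For $\sL(0)$, the incoming letter always belongs to the outgoing pair. Suppose that column $c\leq N$ contains a white letter at some height. It must send a white letter to the right in a lower row, and if $c<N$ then column $c+1$ contains a white letter below that row. Starting from column $1$, this requires $N$ distinct rows, while only $N-1$ are available.

For $\sL(1)$, the outgoing letter never belongs to the outgoing pair. Suppose that column $c>N$ lacks the black letter $b$ at some height. It must receive $b$ in a lower row, and if $c>N+1$ then column $c-1$ lacks $b$ below that row. Starting from column $2N$, this again requires $N$ rows.
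\end{proof}

\subsection{A summation formula}
\label{sub:sum}
Let $U=\Delta\mu$ on $V\otimes V$. It kills $i\otimes i$, and for $i\neq j$ it sends $i\otimes j$ to $q^{\operatorname{sgn}(i-j)}\,i\otimes j+j\otimes i$. On $V_\bullet\otimes V_\bullet$ and on $V_\circ\otimes V_\circ$ it is the Temperley--Lieb generator. One checks directly that $U^2=[2]U$, and that $U_1U_2U_1-U_1$ and $U_2U_1U_2-U_2$ both equal the composite $V^{\otimes3}\to\Lambda^3\to V^{\otimes3}$ of the product and its transpose. These are the Hecke relations, so $\sR(y)=[1-y]+[y]U$ satisfies the Yang--Baxter equation~\cite{Jim}
\[
\sR_2(y-y')\sR_1(y)\sR_2(y')=\sR_1(y')\sR_2(y)\sR_1(y-y').
\]
The same relations give $\sR_2(y)(1\otimes\Delta)=[1+y](1\otimes\Delta)$ and $(U_2U_1-1)(1\otimes\Delta)=(\Delta\otimes1)\Delta\mu$ on $V\otimes\Lambda^2$. Expanding $\sR_1(y+1)=-[y]+[1+y]U_1$, we find
\[
\sR_2(y)\sR_1(y+1)(1\otimes\Delta)=[1+y]\,(\Delta\otimes1)\sL(y).
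\]
This is the fusion procedure of~\cite{KRS}. Since $\Delta$ is injective, two applications of the Yang--Baxter equation give, on $V\otimes V\otimes\Lambda^2$,
\begin{equation}
\label{eq:RLL}
\sR_2(y-y')\sL_1(y)\sL_2(y')=\sL_1(y')\sL_2(y)\sR_1(y-y').
\end{equation}

The elements $\check R_i(y)=1+\frac{[y]}{[1-y]}e_i$ of $\TL$ also satisfy the Yang--Baxter equation, and $\check R_i(y)\check R_i(-y)=1$. Hence there are unique elements $\cR(\xi',\xi)$, indexed by pairs of rearrangements of $x$, such that $\cR(\xi,\xi)=1$ and
\[
\cR(s_i\xi,\xi)=\check R_i(\xi_i-\xi_{i+1}),\qquad \cR(\xi'',\xi')\,\cR(\xi',\xi)=\cR(\xi'',\xi).
\]
Here $s_i\xi$ is $\xi$ with its entries $i$ and $i+1$ exchanged. Sums over $\xi$ will run over the $N!$ rearrangements of $x$. The next formula is of a type familiar from the nested Bethe ansatz, see~\cite{TV}.

\begin{prop}
\label{prop:bethe}
Let $M$, the parameters $\eta_c$, and the columns $c_1<\cdots<c_N$ defining $\iota$ be arbitrary. Then
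\[
\Psi(x)\,\iota=\sum_\xi\cR(\bar x,\xi)\otimes\cR(x,\xi)\prod_{r<s}\frac{[1-\xi_r+\xi_s]}{[\xi_r-\xi_s]}\prod_{r=1}^N\varphi_{c_r}(\xi_r),
\]
where $\varphi_c(y)=q^{-1/2-y-\eta_c}\prod_{c'<c}[1-y-\eta_{c'}]\prod_{c'>c}[y+\eta_{c'}]$.
\end{prop}

\begin{proof}
From the definition and the identity $[1-y]+q^{-1}[y]=q^{-y}$, the operator $\sL(y)$ acts as follows, where the dots stand for terms whose outgoing letter is black:
\begin{align}
b\otimes\omega&\mapsto[1-y]\,\omega\otimes b,\label{eq:L1}\\
z\otimes\omega&\mapsto[y]\,\omega\otimes z+\cdots,\label{eq:L2}\\
b'\otimes\ket{bz}&\mapsto q^{-1/2-y}\kappa(b',b)\,\omega\otimes z+\cdots,\label{eq:L3}\\
z\otimes\ket{bz'}&\mapsto(\nu_b\otimes1)\,\sR(y)(z\otimes z')+\cdots,\qquad\text{with }\nu_b(z)=\ket{bz}.\label{eq:L4}
\end{align}
We use induction on $N$, the case $N=0$ being trivial. If $M>c_N$, all crossings in the last column are of type~\eqref{eq:L2}. Deleting this column divides both sides by $\prod_i[x_i+\eta_M]$, so we may assume $M=c_N$. Write $\eta=\eta_M$.

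All letters leaving column $M$ are white. From top to bottom, this column therefore has crossings of type~\eqref{eq:L4}, then one of type~\eqref{eq:L3}, then crossings of type~\eqref{eq:L2}. It follows that $q^{N\eta}\Psi(x)\iota$ is a polynomial of degree less than $N$ in $q^{2\eta}$. The same is visibly true for the right side. So it suffices to compare the two sides at $\eta=-x_j$, for $1\leq j\leq N$.

By~\eqref{eq:RLL}, exchanging $x_i$ and $x_{i+1}$ conjugates the rows by $\sR_i(x_i-x_{i+1})$. Acting with $e_i$ on the black letters that enter the rows is the same as acting with $e_{N-i}$ on the black outputs. Hence
\[
\Psi(x')=\big(\cR(\overline{x'},\bar x)\otimes\cR(x',x)\big)\Psi(x)
\]
for every rearrangement $x'$ of $x$. The right side of the proposition transforms in the same way. We may thus assume $\eta=-x_1$.

The weight~\eqref{eq:L2} now vanishes in row $1$ of column $M$, so this crossing is the one of type~\eqref{eq:L3}. Its incoming letter is black. By conservation of letters, all other crossings of row $1$ are of type~\eqref{eq:L1}. Using~\eqref{eq:zigzag}, we find that $\Psi(x)\iota$ equals
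\[
q^{-1/2}\prod_{c<M}[1-x_1-\eta_c]\ \big(1\otimes\sR_1(x_2-x_1)\cdots\sR_{N-1}(x_N-x_1)\big)\,\Psi(x_2,\ldots,x_N)\,\iota .
\]
Here the last grid has $M-1$ columns, and acts on the first $N-1$ black and white factors of $W$. The product of the operators $\sR_i$ equals
\[
\prod_{i>1}[1-x_i+x_1]\ \cR\big(x,(x_2,\ldots,x_N,x_1)\big).
\]
On the right side of the proposition, $\varphi_{c_r}(\xi_r)$ contains the factor $[\xi_r-x_1]$ for each $r<N$. Only the terms with $\xi_N=x_1$ survive, and in them these factors cancel the denominators $[\xi_r-\xi_N]$. Since $x_1$ is also the last entry of $\bar x$, the two sides agree by induction.
\end{proof}

Define
\[
m_{u,v}(\xi)=\prod_{r\leq p}\frac{[\xi_r]^{N-a_r}}{[1-\xi_r]^{N-a_r+1}}\ \prod_{r>p}\frac{[-\xi_r]^{a_r-1}}{[1+\xi_r]^{a_r}}.
\]

\begin{thm}
\label{th:explicit}
The rational function of $q^{x_1},\ldots,q^{x_N}$ given by
\[
\Sigma_{u,v}(x)=\sum_\xi\cR(x,\xi)\otimes\cR(x,\xi)\ m_{u,v}(\xi)\prod_{r<s}\frac{[1-\xi_r+\xi_s]}{[\xi_r-\xi_s]}
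\]
is regular at $x=0$, and $Z_{u,v}=\Sigma_{u,v}(0)$.
\end{thm}

\begin{proof}
Take the parameters $\eta_c$ of Proposition~\ref{prop:peel}. We have $c_r=a_r$ for $r\leq p$ and $c_r=N+a_r$ for $r>p$, so Proposition~\ref{prop:bethe} reads
\[
\Psi(x)\iota=q^{-N/2-k}\prod_i\Big(q^{-x_i}[1-x_i]^N[1+x_i]^N\Big)\,\big(\cR(\bar x,x)\otimes1\big)\,\Sigma_{u,v}(x).
\]
The left side is a Laurent polynomial. The product over $i$ and $\cR(\bar x,x)$ are both regular and equal to $1$ at $x=0$. Hence $\Sigma_{u,v}$ is regular there, and $q^N\Psi(0)\iota=q^{(p-k)/2}\Sigma_{u,v}(0)$. We conclude by Proposition~\ref{prop:peel} and Lemma~\ref{lem:operator}.
\end{proof}

\subsection{Motivic Chern classes}
\label{sub:mc}
For a vector bundle $\mathcal E$, put $\gamma(\mathcal E)=\sum_i(-q^2)^i\wedge^i\mathcal E$. We use the following facts from~\cite{BSY}; for the equivariant case see~\cite{FRW} and~\cite[Theorem 4.2]{AMSS1}. Let $X$ be a smooth quasi-projective variety with an action of a torus $T$, possibly trivial. Each equivariant map $Y\to X$ has a class $\mC(Y)\in K_T(X)[q^2]$. It is additive in $Y$, commutes with proper push-forward, and satisfies $\mC(X)=\gamma(T^*X)$. The \emph{Segre class} $s(Y)=\mC(Y)/\gamma(T^*X)$ commutes with smooth pull-back. To define $s(Y)$ we invert the elements $1-q^2\zeta$, for $\zeta$ a character of $T$; this is compatible with forgetting the action. In this notation, $\chi_q(Y)=\chi(\Gr,\mC(Y)\,\cO(1))$.

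The first lemma is standard.

\begin{lemma}
\label{lem:transverse}
Let $X$ be $\Gr$ or $\Fl$, with trivial $T$, and let $Y,Y'$ map to $X$. Then $s(Y\times_X gY')=s(Y)s(Y')$ for generic $g\in GL_N$.
\end{lemma}

\begin{proof}
By additivity and resolution of singularities, we may assume that $Y$ and $Y'$ are smooth and projective. By~\cite{Kl}, the map $Y\times gY'\to X\times X$ is transverse to the diagonal. The fiber product is then smooth, with cotangent class $T^*Y+T^*Y'-T^*X$. Base change along the diagonal shows that its class $\mC$ is $\mC(Y)\mC(Y')/\gamma(T^*X)$.
\end{proof}

Let $\cL_r=G^{r-1}/G^r$ be the tautological line bundles on $\Fl$, and put $h(\zeta)=(1-\zeta^{-1})/(1-q^2\zeta^{-1})$. A smooth divisor with line bundle $\cL$ has Segre class $h(\cL)$. We have
\begin{equation}
\label{eq:h}
h(q^{2y})=-q^{-1}\frac{[y]}{[1-y]},\qquad 1-h(q^{2y})=\frac{q^{-y}}{[1-y]}.
\end{equation}
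Consider the following subvarieties of $\Fl$:
\begin{align*}
\cA&=\{G:\ A_{N-a_r}\subseteq G^r\text{ and }A_{N-a_r+1}\not\subseteq G^r\text{ for all }r\leq p\},\\
\cB&=\{G:\ G^{r-1}\subseteq B_{N-a_r+1}\text{ and }G^{r-1}\not\subseteq B_{N-a_r}\text{ for all }r>p\}.
\end{align*}

\begin{lemma}
\label{lem:AB}
The map $S\mapsto G(S)$ is an isomorphism from $\Omega_u(A)\cap\Omega_v(B)$ onto $\cA\cap\cB$. Moreover, for trivial $T$,
\[
s(\cA)=\prod_{r\leq p}h(\cL_r)^{N-a_r}\big(1-h(\cL_r)\big),\qquad s(\cB)=\prod_{r>p}h(\cL_r^{-1})^{a_r-1}\big(1-h(\cL_r^{-1})\big).
\]
\end{lemma}

\begin{proof}
Let $S=G^p$. By descending induction on $r$, we have $G\in\cA$ if and only if $G^r=S+A_{N-a_r}$ and $G^{r-1}=S+A_{N-a_r+1}$ for all $r\leq p$. This means that $S\in\Omega_u(A)$, and that $G^r=G(S)^r$ for $r\leq p$. The dual statement for $\cB$ gives the first assertion.

For $n_1\geq\cdots\geq n_p$, impose the conditions $A_{n_r}\subseteq G^r$ successively for $r=1,\ldots,p$. At step $r$ we already have $A_{n_r}\subseteq G^{r-1}$, so a basis of $A_{n_r}$ gives $n_r$ sections of $\cL_r$. They are independent linear forms on the projective space of hyperplanes $G^r\subset G^{r-1}$, and hence vanish transversally. The final locus thus has Segre class $\prod_rh(\cL_r)^{n_r}$. Inclusion--exclusion over $n_r\in\{N-a_r,N-a_r+1\}$ gives $s(\cA)$. The case of $\cB$ is dual.
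\end{proof}

The elements $\theta_i=1-qe_i$ of $\TL$ satisfy the braid relations. Let $\theta_\rho$ be their product along a reduced word of $\rho\in S_N$. Let $T$ be the diagonal torus, with characters $q^{2x_1},\ldots,q^{2x_N}$, and let $C^{\mathrm{st}}$ be the standard flag. We set
\[
\cK=\sum_{\rho\in S_N}s\big(O_\rho(C^{\mathrm{st}})\big)\,\theta_\rho .
\]
Write $\cK|_\xi$ for the restriction of $\cK$ to the fixed flag at which each $\cL_r$ has character $q^{2\xi_r}$. The next lemma is a form of the Demazure--Lusztig recursion of~\cite{AMSS1}.

\begin{lemma}
\label{lem:K}
We have $\cK|_\xi=\cR(x,\xi)$.
\end{lemma}

\begin{proof}
The fixed flag indexed by $x$ lies in the open cell, so $\cK|_x=1$. Fix $r$, and let $\pr$ be the $\mathbb{P}^1$-bundle that forgets $G^r$. If $\rho<\rho s_r$, then $O_\rho\cup O_{\rho s_r}$ is the preimage of a cell $O'_\rho$, and $O_{\rho s_r}$ maps isomorphically onto $O'_\rho$. With $\cK'=\sum_{\rho<\rho s_r}s(O'_\rho)\theta_\rho$, we get
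\[
\cK=\pr^*\cK'-q\sum_{\rho<\rho s_r}s(O_{\rho s_r})\,\theta_\rho e_r .
\]
Let $\Theta=1+q^2-qe_r$. Since $e_r\Theta=0$, we have $\cK\Theta=\pr^*\cK'\Theta$. Since $\pr_*\gamma(T^*_{\pr})=1+q^2$, we also have $\pr_*\big(\gamma(T^*_{\pr})\cK\big)=\cK'\Theta$. At the fixed flag $\xi$, the cotangent line of the fiber has character $\zeta=q^{2(\xi_{r+1}-\xi_r)}$. Localization on this fiber gives
\[
\frac{1-q^2\zeta}{1-\zeta}\,\cK|_\xi+\frac{1-q^2\zeta^{-1}}{1-\zeta^{-1}}\,\cK|_{s_r\xi}=\cK|_\xi\,\Theta .
\]
The two fractions add up to $1+q^2$. By~\eqref{eq:h}, it follows that
\[
\cK|_{s_r\xi}=\cK|_\xi\,\big(1-q\,h(\zeta)e_r\big)=\cK|_\xi\,\check R_r(\xi_{r+1}-\xi_r),
\]
which is the recursion satisfied by $\cR(x,\xi)$.
\end{proof}

\section{The proof and its consequences}
\label{sec:proof}

\subsection{Proof of Theorem~\ref{th:main}}
We first prove a version for Schubert cells.

\begin{prop}
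\label{prop:cells}
We have $\displaystyle Z_{u,v}=(-q)^{-\delta_0}\sum_{\rho,\rho'\in S_N}\chi_q\big(Y[\rho,\rho']\big)\,\theta_\rho\otimes\theta_{\rho'}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:AB}, $Y[\rho,\rho']$ is isomorphic over $\Gr$ to $\cA\cap\cB\cap O_\rho(C)\cap O_{\rho'}(D)$. By Lemma~\ref{lem:transverse}, the sum over $\rho,\rho'$ is the non-equivariant value of
\[
\chi\Big(\Fl,\ \gamma(T^*\Fl)\,s(\cA)\,s(\cB)\,\cO(1)\ \cK\otimes\cK\Big).
\]
We lift $s(\cA)$ and $s(\cB)$ to equivariant classes by the formulas of Lemma~\ref{lem:AB}, and we lift $\cO(1)$ as $\prod_{r>p}\cL_r^{-1}$. We then apply the fixed point formula, using~\eqref{eq:h}.

The cotangent characters at $\xi$ are $q^{2(\xi_s-\xi_r)}$ for $r<s$. Each of them contributes
\[
\frac{1-q^2q^{2(\xi_s-\xi_r)}}{1-q^{2(\xi_s-\xi_r)}}=-q\,\frac{[1-\xi_r+\xi_s]}{[\xi_r-\xi_s]}.
\]
We have $\sum_{r\leq p}(N-a_r)=\size(u)+\binom p2$ and $\sum_{r>p}(a_r-1)=\size(v)+\binom k2$, and these add up to $\binom N2-\delta_0$. Therefore $s(\cA)s(\cB)\cO(1)$ restricts to
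\[
(-q)^{\delta_0-\binom N2}\,q^{-x_1-\cdots-x_N}\,m_{u,v}(\xi).
\]
With Lemma~\ref{lem:K}, the equivariant Euler characteristic is $(-q)^{\delta_0}q^{-x_1-\cdots-x_N}\Sigma_{u,v}(x)$. We set $x=0$ and apply Theorem~\ref{th:explicit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Consider the Hecke algebra of $S_N$ with relations $(T_i-q^2)(T_i+1)=0$, and its Kazhdan--Lusztig basis $C'_\alpha=q^{-\ell(\alpha)}\sum_{\rho\leq\alpha}P_{\rho,\alpha}(q^2)T_\rho$. The inversion formula~\cite[Theorem 3.1]{KL1} states that
\[
(-1)^{\ell(\rho)}T_\rho=\sum_{\alpha\leq\rho}(-q)^{\ell(\alpha)}P_{\rho_0\rho,\rho_0\alpha}(q^2)\,C'_\alpha .
\]
Apply the homomorphism to $\TL$ given by $T_i\mapsto-\theta_i$. By a theorem of Fan and Green~\cite{FG}, it sends $C'_\alpha$ to $e_\alpha$ if $\alpha$ is $321$-avoiding, and to $0$ otherwise. So the coefficient of $e_\alpha$ in $\theta_\rho$ is $(-q)^{\ell(\alpha)}P_{\rho_0\rho,\rho_0\alpha}(q^2)$. Taking the coefficient of $e_\alpha\otimes e_\beta$ in Proposition~\ref{prop:cells} gives the theorem.
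\end{proof}

\subsection{Configurations with the most closed paths}
Let $\cO_u\in K(\Gr)$ be the class of the structure sheaf of $\overline{\Omega_u(A)}$. The coefficient of $\cO_w$ in $\cO_u\cO_v$ is Buch's $K$-theoretic Littlewood--Richardson coefficient~\cite{Buch}, which we denote by $K_{\lambda(u),\lambda(v)}^{\lambda(w)}$. In excess $0$ it is the ordinary one.

\begin{cor}
\label{cor:K}
\begin{enumerate}[(a)]
\item Every $f\in\Buv$ satisfies $\cl(f)\leq\delta$ and $\cl(f)\equiv\delta\pmod 2$. If $\delta=0$, then $\Buv$ and $\Yuv$ have the same cardinality.
\item Let $\alpha=\alpha_w$ and $\beta=\alpha_{w'}$. The number of $f\in\Buv$ with $\cl(f)=\delta$ is $(-1)^\delta$ times the coefficient of $\cO_w$ in $\cO_u\cO_v\cO_{\overline{w'}}$.
\item A TFPL with boundary $\si,\tau,\pi$ has at most $\exc$ closed paths. The number of those with exactly $\exc$ closed paths is $(-1)^{\exc}K_{\lambda(\si),\lambda(\tau)}^{\lambda(\pi)}$.
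\end{enumerate}
\end{cor}

\begin{proof}
There is no cancellation on the left side of Theorem~\ref{th:main}, and $\Ichi_q$ is a polynomial in $q^2$. This proves the first part of (a). Kazhdan--Lusztig polynomials have constant term $1$, so the coefficient of $q^{-\delta}$ shows that the number of $f$ with $\cl(f)=\delta$ is $(-1)^\delta\chi_0(\Yuv)$. This completes the proof of (a).

In (b), we have $\Yuv=\Omega_u(A)\cap\Omega_v(B)\cap\overline{\Omega_{\bar w}(C)}\cap\overline{\Omega_{\overline{w'}}(D)}$. At $q=0$, the Segre class of $\overline{\Omega_u}$ is $\cO_u$, and that of $\Omega_u$ is the class $\cI_u$ of the ideal sheaf of the boundary of $\overline{\Omega_u}$~\cite{AMSS2}. This boundary is cut out by one Pl\"ucker coordinate, so $\cI_u=\cO_u\,\cO(-1)$. By Lemma~\ref{lem:transverse},
\[
\chi_0(\Yuv)=\chi\big(\Gr,\ \cI_u\,\cI_v\,\cO_{\bar w}\,\cO_{\overline{w'}}\,\cO(1)\big)=\chi\big(\Gr,\ \cO_u\,\cO_v\,\cO_{\overline{w'}}\,\cI_{\bar w}\big).
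\]
The bases $(\cO_w)$ and $(\cI_{\bar w})$ are dual for this pairing~\cite{Buch}, which proves (b).

For (c) we use Proposition~\ref{prop:link}. By (a), $\cl(f)\leq\exc-\ell(\beta)$. So there are at most $\exc$ closed black paths, and equality forces $\beta=\id$. By (b) with $w'=1^p0^k$, it remains to see that there is no closed white path when $\beta=\id$.

Suppose that there is one, and that its lowest row is the $r$th from the top. This row contains an odd vertex of the path. The edge below this vertex is black, so it carries two white letters in the notation of Lemma~\ref{lem:operator}. Cut the product $\cZ_N$ just after $\bE_r$ has acted. The factors then carry $N$ white letters in all, so at most $N-2$ of them carry exactly one. Hence at most $N-2$ white paths join top points to legs, and $\beta\neq\id$.
\end{proof}

\subsection{Four Schubert cells}
A \emph{doubly oriented TFPL} is a bicolored TFPL with an orientation of each black and each white path, such that paths leave the left points and arrive at the right points. Its boundary is $(u,v,w,w')$, where $w_i=1$ exactly when the $i$th black leg points downwards, and $w'$ is defined in the same way from the white legs.

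\begin{cor}
\label{cor:euler}
The number of doubly oriented TFPLs with boundary $(u,v,w,w')$ is
\[
(-1)^{\delta_0-\size(\bar w)-\size(\overline{w'})}\ \chi_{\mathrm{top}}\Big(\Omega_u(A)\cap\Omega_v(B)\cap\Omega_{\bar w}(C)\cap\Omega_{\overline{w'}}(D)\Big).
\]
In particular it is symmetric in the four words $u,v,\bar w,\overline{w'}$.
\end{cor}

\begin{proof}
Set $q^{1/2}=1$, and index the bases of $V_\bullet^{\otimes N}$ and $V_\circ^{\otimes N}$ by binary words, reading $1$ as ``down'' and $0$ as ``up''. A matrix entry of a diagram then counts its orientations, and each closed path has two orientations. So the number in question is the coefficient of $w\otimes w'$ in $Z_{u,v}(1^p0^k\otimes1^p0^k)$.

The operator $\theta_i$ fixes a word whose letters $i$ and $i+1$ are equal. Otherwise it exchanges these letters and changes the sign. Thus $\theta_\rho(1^p0^k)=(-1)^{\size(\bar w)}w$, where $w$ has its ones in the positions $\rho(1),\ldots,\rho(p)$. The cells $O_\rho(C)$ giving the same $w$ make up the preimage of $\Omega_{\bar w}(C)$, so the result follows from Proposition~\ref{prop:cells}.
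\end{proof}

\subsection{Final comments}
The sum over white link patterns in~\eqref{eq:t} can be carried out in Theorem~\ref{th:explicit}. When $q+q^{-1}=1$, sending every diagram to $1$ is a character of $\TL$. It maps $\check R_i(y)$ to $[1+y]/[1-y]$, and hence $\cR(x,\xi)$ to $\prod_{r<s}[1-x_r+x_s]/[1-\xi_r+\xi_s]$. So $\tspt$ is the coefficient of $e_{\alpha_w}$ in the value at $x=0$ of
\[
\sum_\xi\frac{m_{u,v}(\xi)\,\cR(x,\xi)}{\prod_{r<s}[\xi_r-\xi_s]}.
\]

Theorem~\ref{th:main} gives the same weight to closed black paths and closed white paths. We have no formula for two independent weights. In particular we have none for the oriented TFPLs of~\cite{Nad,FN}, which correspond to the weights $2$ and $1$. Such a formula could not keep the symmetry between the two colors that our theorem has. Indeed, let $u=0011$, $v=0101$ and $w=w'=1010$, so that $\alpha=\beta=s_2$ and $\delta=1$. The coefficient of $\cO_{1010}$ in $\cO_{0101}^2$ is $-1$. By Corollary~\ref{cor:K}, the set $\Buv$ then consists of a single configuration with a single closed path, and this path has only one of the two colors.

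\end{document}
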